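\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\TB}{\mathbb{B}^{\mathrm{tw}}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\ui}{u_{\infty}}
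\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bd}{\mathbf{d}}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\begin{document}

\title{\Large\bf Lakshmibai-Seshadri sheet model\\[2mm]
for arbitrary extremal weight modules\\[2mm]
over quantized Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce Lakshmibai-Seshadri sheets. A sheet of shape $\lambda$ is a
convex folding of the union of the Tits cone and its translate by $\lambda$,
whose creases are governed by a twisted Bruhat order. We prove that sheets
realize the whole crystal basis of the extremal weight module $V(\lambda)$,
for every symmetrizable Kac-Moody algebra and every integral weight $\lambda$.
In affine type, restricting sheets to the segment from $0$ to $\lambda$
recovers the semi-infinite path model of Ishii, Naito, and Sagaki.
In every indefinite type, there are sheets that do not come from paths.
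\end{abstract}

\section{Introduction.}

Ishii, Naito, and Sagaki \cite{INS} realized the crystal basis $\CB(\lambda)$
of a level-zero extremal weight module $V(\lambda)$ over an untwisted quantum
affine algebra by semi-infinite Lakshmibai-Seshadri (LS for short) paths.
Kashiwara \cite{K2}, however, constructed $V(\lambda)$ and $\CB(\lambda)$ for
every symmetrizable Kac-Moody algebra $\Fg$ and every integral weight
$\lambda$. Our aim is to give a model of LS type for all of $\CB(\lambda)$,
with no hypothesis on $\Fg$ or $\lambda$.

Let $X$ be the Tits cone. For $\lambda\in\pm X$, the module $V(\lambda)$ has a
highest or lowest weight, and Littelmann's LS paths \cite{L1} realize its
crystal basis (\cite{J,K3}). In affine type only level zero remains. It is
treated in \cite{INS} by means of the structure theorem of Beck and Nakajima
\cite{BN}; the twisted cases are due to Nomoto \cite{No} and Adachi and Koike
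\cite{AK}. In indefinite type, the literature on weights outside $\pm X$ that
we build on concerns rank $2$. Sagaki and Yu \cite{SY} obtained a path model
for $\lambda=\Lambda_1-\Lambda_2$. Hiasa \cite{H1} obtained one for the
connected component of the extremal vector, and for the whole crystal under a
condition on $\lambda$, and gave a polyhedral realization in \cite{H2}.

The definition of semi-infinite LS paths makes sense for all $\Fg$ and
$\lambda$, once the semi-infinite length is replaced by a twisted length
function $\ell_\lambda$ of the kind introduced by Dyer \cite{D2}. We will see
that the resulting crystal $\TB(\lambda)$ is too small in general. The
geometric reason is that the segment $[0,\lambda]$, which a path folds, may be
far from
\[
\Omega_\lambda:=X\cup(\lambda+X).
\]
We therefore fold $\Omega_\lambda$ itself. An LS sheet is a family of affine
maps $\Phi_w(x)=wx+\mu_w$, indexed by the Weyl group, with $\mu_w$ in the root
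lattice, which has a pointwise maximum $\Phi$ on $\Omega_\lambda$ for the
dominance order. Apart from conditions at $0$ and $\lambda$, we require only
that $\ell_\lambda(w)$ change by at most one across each crease of $\Phi$
(Definition~\ref{def:sheet}). The definition and the root operators involve
nothing but the root datum. Our main result is the following
(Theorem~\ref{thm:main}).

\begin{ithm}
Let $\Fg$ be a symmetrizable Kac-Moody algebra, and $\lambda$ an integral
weight. Then $\CB(\lambda)$ is isomorphic to the crystal $\BS(\lambda)$ of LS
sheets of shape $\lambda$.
\end{ithm}

As a step in the proof, we extend each path in $\TB(\lambda)$ to a sheet. The
second result says in which types this accounts for all sheets
(Theorem~\ref{thm:range}).

\begin{ithm}
Let $\Fg$ be indecomposable. The extension map $\TB(\lambda)\to\BS(\lambda)$
is an isomorphism for all $\lambda$ if and only if $\Fg$ is of finite or
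affine type.
\end{ithm}

The ``if'' part shows that Theorem~1 contains the isomorphism theorem of
\cite{INS}; its proof does not use \cite{BN}. The ``only if'' part shows that
sheets go beyond paths in every indefinite type. We do not determine, in
indefinite type, the individual weights $\lambda\notin\pm X$ for which paths
suffice.

Several ideas here have antecedents. Encoding a crystal element by weights
indexed by the Weyl group is familiar from Mirkovi\'c-Vilonen polytopes
\cite{Kam}, and LS paths arise from foldings of buildings and hovels in
\cite{GL,GR}. Our condition on creases parallels the subdivisions of
permutohedra into Bruhat interval polytopes in \cite{JLLO,BEW}. Deforming the
direction of a path goes back to \cite{L1}, leading terms in tensor powers to
\cite{L2}, and dilations of crystals to \cite{K3,NS}.

The paper is arranged as follows. In \S\ref{sec:prelim} we define twisted LS
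paths and collect known facts on extremal weight modules. In
\S\ref{sec:main} we define sheets and state the results. In
\S\ref{sec:paths} we attach elements of $\CB(\lambda)$ to paths. Theorems~1
and~2 are proved in \S\ref{sec:sheets} and \S\ref{sec:range}, respectively.

\section{Twisted LS paths and extremal weight modules.}\label{sec:prelim}

\subsection{Root data.}

Let $\Fg$ be a symmetrizable Kac-Moody algebra with simple roots $\alpha_i$
and simple coroots $\alpha_i^\vee$, indexed by a finite set $I$. Let
$W=\langle r_i\mid i\in I\rangle$ be the Weyl group, with unit $e$ and length
$\ell$. We fix a weight lattice $P$ containing the $\alpha_i$ and fundamental
weights $\Lambda_i$, with a nondegenerate $W$-invariant symmetric form
$(\cdot,\cdot):P\times P\to\BQ$. Set $P_\BQ:=\BQ\otimes P$,
$P_\BR:=\BR\otimes P$, and $\rho:=\sum_i\Lambda_i$. Let $Q$ be the root
lattice, $\Ht$ the height, and $\Delta^+$ the set of positive real roots. We
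write $\mu\le\nu$ if $\nu-\mu\in\sum_i\BR_{\ge0}\alpha_i$. The sign of a
weight $\nu$ on a root $\gamma$ means that of $\pair{\gamma^\vee}{\nu}$.

Let $C\subset P_\BR$ be the dominant chamber, $C^\circ$ its interior, and
$X:=WC$. Set $\Inv(w):=\{\gamma\in\Delta^+\mid w\gamma<0\}$. If
$w=r_{i_l}\cdots r_{i_1}$ is reduced, then $\Inv(w)$ consists of the roots
$\gamma_k=r_{i_1}\cdots r_{i_{k-1}}\alpha_{i_k}$, and
\begin{equation}\label{eq:inv}
x-wx=\sum_{k=1}^l\pair{\gamma_k^\vee}{x}\alpha_{i_k}\qquad(x\in P_\BR).
\end{equation}
Real roots are primitive in $Q$. An element $w\ne e$ that fixes a hyperplane
pointwise is the reflection in that hyperplane, and equals $r_\beta$ for some
$\beta\in\Delta^+$.

\subsection{Twisted Bruhat graphs.}

Fix $\lambda\in P$. For $w\in W$, set
\[
\ell_\lambda(w):=\sum_{\gamma\in\Inv(w)}\sgn\pair{\gamma^\vee}{\lambda},
\qquad s_i(w):=\sgn\pair{\alpha_i^\vee}{w\lambda}.
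\]
Then $\ell_\lambda(r_iw)=\ell_\lambda(w)+s_i(w)$, and hence
$\ell_\lambda(vw)=\ell_{w\lambda}(v)+\ell_\lambda(w)$. For $\beta\in\Delta^+$,
we draw an edge $x\xrightarrow{\beta}r_\beta x$ if
$\ell_\lambda(r_\beta x)=\ell_\lambda(x)+1$.

\begin{lem}\label{lem:edge}
Let $\beta\in\Delta^+$, $x\in W$, and $y=r_\beta x$.
\begin{enumerate}
\item The integer $\ell_\lambda(y)-\ell_\lambda(x)$ has the sign of
$\pair{\beta^\vee}{x\lambda}$. If it is positive, then it equals $1$ exactly
when $x\lambda$ has opposite nonzero signs on $\gamma$ and $-r_\beta\gamma$
for all $\gamma\in\Inv(r_\beta)\setminus\{\beta\}$.
\item If $x\xrightarrow{\beta}y$ and $\beta\ne\alpha_i$, then
$s_i(y)\ge s_i(x)$. If equality holds, then $r_ix\xrightarrow{r_i\beta}r_iy$.
\item If, in addition, $\pair{\alpha_i^\vee}{\beta}>0$, then
$s_i(y)=s_i(x)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference in (1) is $\ell_{x\lambda}(r_\beta)$. The involution
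$\gamma\mapsto-r_\beta\gamma$ of $\Inv(r_\beta)$ fixes only $\beta$, and
$\gamma^\vee-r_\beta\gamma^\vee$ is a positive multiple of $\beta^\vee$. This
gives (1). In (2), the integer
$\ell_\lambda(r_iy)-\ell_\lambda(r_ix)=1+s_i(y)-s_i(x)$ is positive by (1).
Part (3) follows from (2), since
$\pair{\alpha_i^\vee}{y\lambda}<\pair{\alpha_i^\vee}{x\lambda}$.
\end{proof}

Let $W_\lambda$ be the subgroup generated by the reflections that fix
$\lambda$; it may be smaller than the stabilizer of $\lambda$. By part (1),
$\ell_\lambda$ and the edges descend to $W/W_\lambda$.

\subsection{Twisted Lakshmibai-Seshadri paths.}

\begin{define}
A \emph{chain} of shape $\lambda$ consists of edges
$x_0\xleftarrow{\beta_1}x_1\leftarrow\cdots\xleftarrow{\beta_k}x_k$ in
$W/W_\lambda$ and times $0=t_0\le t_1\le\dots\le t_{k+1}=1$ with
$t_j\pair{\beta_j^\vee}{x_j\lambda}\in\BZ$ for $1\le j\le k$. It defines a
step function $\eta$, equal to $x_j$ on $(t_j,t_{j+1})$. We call $\eta$ a
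\emph{twisted LS path}, and write $\TB(\lambda)$ for the set of these. We set
$\ol\eta(t):=\int_0^t\eta(s)\lambda\,ds$ and $\wt\eta:=\ol\eta(1)$.
\end{define}

Let $H(t):=\pair{\alpha_i^\vee}{\ol\eta(t)}$ and $m:=\min H$. Since
$\ol\eta(t)\in tx_j\lambda+Q$ on $[t_j,t_{j+1}]$, the function $H$ is integral
on the pieces with $s_i(x_j)=0$ and at the edges labeled $\alpha_i$. At the
other edges, $s_i(x_{j-1})\ge s_i(x_j)$. Hence the local minima of $H$ are
integers. As in \cite{L1,INS}, set $f_i\eta:=\bzero$ if $H(1)=m$. Otherwise
let $t'$ be the last time with $H=m$, and $t''$ the first later time with
$H=m+1$; then $f_i\eta$ is obtained by multiplying $\eta$ by $r_i$ on
$(t',t'')$.

This is again a twisted LS path. Indeed, the signs $s_i(x_j)$ of the pieces
that meet $(t',t'')$ are weakly decreasing, and the last of them, say
$s_i(x_n)$, is $1$. Let $p$ be minimal with $t_{p+1}\ge t'$ and
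$s_i(x_p)=\dots=s_i(x_n)=1$. Then $t_p=t'$, and either $p=0$ or
$x_{p-1}=r_ix_p$. By Lemma~\ref{lem:edge}\,(2), the sequence
$\dots,r_ix_p,\dots,r_ix_n,x_n,\dots$, with the new edge at time $t''$, is a
chain for $f_i\eta$.

The operator $e_i$ is the conjugate of $f_i$ by the bijection
$\eta(t)\mapsto\eta(1-t)$ from $\TB(\lambda)$ to $\TB(-\lambda)$. This makes
$\TB(\lambda)$ a crystal, with string lengths $\ve_i(\eta)=-m$ and
$\vp_i(\eta)=H(1)-m$.

\begin{rem}\label{rem:INS}
For dominant $\lambda$, we obtain Littelmann's LS paths, and $\ol\eta$
determines $\eta$. In the setting and notation of \cite{INS}, we have
$W_\lambda=(W_J)_{\mathrm{af}}$ and
$\ell_\lambda=\ell^{\frac\infty2}\circ\Pi^J$, because both functions change by
$s_i$ under $r_i$ (\cite[\S4.1]{INS}). By Lemma~\ref{lem:edge}\,(1), an edge
that starts in $(W^J)_{\mathrm{af}}$ ends there. Thus $\TB(\lambda)$ is then
the crystal of semi-infinite LS paths.
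\end{rem}

\subsection{Extremal weight modules.}\label{subsec:ext}

Let $U=U_q(\Fg)$, with halves $U^\pm$. We write $e_i,f_i$ for Kashiwara
operators, $G$ for global bases, $S_w$ for the Weyl group action on crystals
and on extremal vectors, and $S_i:=S_{r_i}$. Stars refer to the second crystal
structure. For $b\in\CB(\infty)$, set $|b|:=-\wt b$ and
$E_ib:=(e_i^*)^{\ve_i^*(b)}b$, and let $b^\vee\in\CB(-\infty)$ be the
corresponding element. The crystal basis of the summand $Ua_\lambda$ of the
modified algebra consists of the elements
\[
[b,\lambda,c]:=b\otimes t_\lambda\otimes c^\vee\qquad(b,c\in\CB(\infty)).
\]
We use the following results of Kashiwara.

\smallskip\noindent
(E1) (\cite[\S3.1]{K2}.) Modulo $\sum_{\gamma<|b|}U^-_{-\gamma}U^+a_\lambda$,
\[
G([b,\lambda,c])\equiv G(b)G(c^\vee)a_\lambda\equiv G(c^\vee)G(b)a_\lambda .
\]
This is often stated with heights. The same construction gives the form above,
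because the spaces $\sum_{\gamma'\le\gamma}U^-_{-\gamma'}U^+a_\lambda$ are
bar-invariant.

\smallskip\noindent
(E2) (\cite[\S8.2]{K2}.) Call $z=[b,\lambda,c]$ \emph{$i$-admissible} if
$e_i^*z=\bzero$ or $f_i^*z=\bzero$. If $m=\pair{\alpha_i^\vee}{\lambda}\ge0$,
this means that $\ve_i^*(b)\le m$ and $\ve_i^*(c)=0$, and then
\[
S_i^*z=[E_ib,\ r_i\lambda,\ (f_i^*)^{m-\ve_i^*(b)}c].
\]
For $m\le0$, exchange $b$ and $c$ and replace $m$ by $-m$. Let $v$ be a vector
of weight $\lambda$ in an integrable module that is $i$-extremal, that is,
killed by one of the two Chevalley generators with index $i$. Then
$G(z)v=G(S_i^*z)S_iv$ if $z$ is $i$-admissible, and $G(z)v=0$ otherwise.

\smallskip\noindent
(E3) (\cite[\S8.2]{K2}, \cite[\S2.6, \S2.8]{K5}.) The crystal $\CB(\lambda)$
consists of those $d=[b,\lambda,c]$ for which $S_w^*d$ is $i$-admissible for
all $w$ and $i$. Let $v^\lambda$ be the generator of $V(\lambda)$, and
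$v_w=v_w^\lambda:=S_wv^\lambda$. The vector $G(d)v^\lambda$ vanishes for
$d\notin\CB(\lambda)$. For $d\in\CB(\lambda)$, it equals $G(S_w^*d)v_w$ and is
the global basis vector of $V(\lambda)$, again denoted by $G(d)$. We write
$v_w=G(u_w)$, so that $S_w^*u_w=[\ui,w\lambda,\ui]$. If $\beta\in\Delta^+$ and
$\pair{\beta^\vee}{w\lambda}\ge0$, then $v_{r_\beta w}\in U^-v_w$ and
$v_w\in U^+v_{r_\beta w}$.

\smallskip\noindent
(E4) (A consequence of the embedding theorem of \cite{K1}.) The integer
$j_i(b):=\vp_i(b)+\ve_i^*(b)$ is nonnegative. If it is positive, then $f_i$
and $f_i^*$ each lower it by one. If it is zero, then $f_ib=f_i^*b$ and
$j_i(f_ib)=0$.

\smallskip\noindent
(E5) (\cite{K3}, \cite[\S3]{NS}.) For $N\ge1$, there is an injection
$\sigma_N$ of $\CB(\infty)$ into itself that commutes with $*$, multiplies
$\wt,\ve_i,\vp_i$ by $N$, and turns $e_i,f_i$ into $e_i^N,f_i^N$. The map
$\sigma_N[b,\lambda,c]:=[\sigma_Nb,N\lambda,\sigma_Nc]$ has the same
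properties. In particular, $d\in\CB(\lambda)$ if and only if
$\sigma_Nd\in\CB(N\lambda)$.

\smallskip
If two $i$-extremal vectors have weights whose signs on $\alpha_i$ are not
opposite, then their tensor product is $i$-extremal, and $S_i$ acts on it
factorwise.

For $d\in\CB(\lambda)$, write $S_w^*d=[b_w,w\lambda,c_w]$, with $b_w=b_w(d)$
and $c_w=c_w(d)$. By (E2) and (E3), this identifies $\CB(\lambda)$ with the
set of families $(b_w,c_w)_{w\in W}$ such that, whenever $s_i(w)\ge0$,
\begin{equation}\label{eq:fam}
b_{r_iw}=E_ib_w,\qquad c_w=E_ic_{r_iw},\qquad
\ve_i^*(b_w)+\ve_i^*(c_{r_iw})=\pair{\alpha_i^\vee}{w\lambda}.
\end{equation}
By the last sentence of (E3), $v_w$ depends only on $wW_\lambda$. Hence so do
$u_w$, $b_w$, and $c_w$.

\section{Isomorphism theorem.}\label{sec:main}

\subsection{Lakshmibai-Seshadri sheets.}

Consider a family $\Phi=(\Phi_w)_{w\in W}$ of affine maps
$\Phi_w(x)=wx+\mu_w$ of $P_\BR$, with $\mu_w\in Q$. Its \emph{tiles} are the
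closed convex sets
\[
D_w:=\{x\in P_\BR\mid\Phi_w(x)\ge\Phi_v(x)\text{ for all }v\in W\},
\]
and we set $\Phi(x):=\Phi_w(x)$ for $x\in D_w$. Recall that
$\Omega_\lambda=X\cup(\lambda+X)$.

\begin{define}\label{def:sheet}
The family $\Phi$ is an \emph{LS sheet of shape $\lambda$} if the following
hold.
\begin{itemize}
\item[(S1)] If $\beta\in\Delta^+$ and $\pair{\beta^\vee}{w\lambda}\ge0$, then
$\Phi_w(0)\le\Phi_{r_\beta w}(0)$ and
$\Phi_w(\lambda)\ge\Phi_{r_\beta w}(\lambda)$.
\item[(S2)] The tiles cover $\Omega_\lambda$, and $\Phi(0)=0$.
\item[(S3)] If $D_v\cap D_w\cap\Omega_\lambda$ contains a nonempty open subset
of an affine hyperplane, then $|\ell_\lambda(v)-\ell_\lambda(w)|\le1$.
\end{itemize}
Let $\BS(\lambda)$ be the set of LS sheets of shape $\lambda$.
\end{define}

\begin{define}\label{def:op}
For $\Phi\in\BS(\lambda)$ and $i\in I$, let $m_i$ be the minimum of
$H_i(x):=\pair{\alpha_i^\vee}{\Phi(x)}$ on $\Omega_\lambda$. Set
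\[
\wt\Phi:=\Phi(\lambda),\qquad\ve_i(\Phi):=-m_i,\qquad
\vp_i(\Phi):=H_i(\lambda)-m_i .
\]
Set $e_i\Phi:=\bzero$ if $\ve_i(\Phi)=0$, and $f_i\Phi:=\bzero$ if
$\vp_i(\Phi)=0$. Otherwise, set
\begin{align*}
(e_i\Phi)_w&:=\begin{cases}
\Phi_w+\alpha_i&\text{if $H_i$ takes the value $m_i$ on $w^{-1}C$},\\
\Phi_w&\text{if not},\end{cases}\\
(f_i\Phi)_w&:=\begin{cases}
\Phi_w&\text{if $H_i$ takes the value $m_i$ on $\lambda+w^{-1}C$},\\
\Phi_w-\alpha_i&\text{if not}.\end{cases}
\end{align*}
\end{define}

\subsection{Isomorphism theorem between $\CB(\lambda)$ and $\BS(\lambda)$.}

For $d\in\CB(\lambda)$, define a family $\Phi^d$ by either of the equivalent
formulas
\begin{equation}\label{eq:Phi}
\Phi^d_w(x)=wx-|b_w|,\qquad\Phi^d_w(\lambda+x)=\wt d+wx-|c_w|.
\end{equation}

\begin{thm}[which will be proved in \S\ref{sec:sheets}]\label{thm:main}
Let $\lambda\in P$. The minima in Definition~\ref{def:op} exist, and that
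definition makes $\BS(\lambda)$ a crystal. The map $d\mapsto\Phi^d$ is an
isomorphism of crystals $\CB(\lambda)\to\BS(\lambda)$. Moreover,
$G(d)\in U^+v_w$ if and only if $0\in D_w$, and $G(d)\in U^-v_w$ if and only
if $\lambda\in D_w$.
\end{thm}

We will use two symmetries. The \emph{shift} by $v\in W$ sends $d$ to
$S_v^*d\in\CB(v\lambda)$, and $\Phi$ to
$(\Phi_{wv}\circ v^{-1})_w\in\BS(v\lambda)$. \emph{Duality} sends
$[b,\lambda,c]$ to $[c,-\lambda,b]\in\CB(-\lambda)$, and $\Phi$ to
$(\Phi_w(\lambda+\cdot)-\Phi(\lambda))_w\in\BS(-\lambda)$. It exchanges $b_w$
with $c_w$, $e_i$ with $f_i$, and $U^+$ with $U^-$.

\subsection{Comparison with paths.}

\begin{prop}[which will be proved in \S\ref{sec:paths}]\label{prop:Theta}
There is an injection $\Theta_\lambda:\TB(\lambda)\to\CB(\lambda)$ that
preserves weights and commutes with all $e_i$ and $f_i$, with the following
property. If $d=\Theta_\lambda(\eta)$, then for every chain that defines
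$\eta$,
\[
t\lambda\in D_{x_j}\quad\text{and}\quad\Phi^d(t\lambda)=\ol\eta(t)
\qquad(0\le j\le k,\ t_j\le t\le t_{j+1}).
\]
\end{prop}

If $\lambda\in\pm X$, then $\CB(\lambda)$ is connected, and so
$\Theta_\lambda$ is bijective.

\begin{thm}[which will be proved in \S\ref{sec:range}]\label{thm:range}
Let $\Fg$ be indecomposable.
\begin{enumerate}
\item If $\Fg$ is of finite or affine type, then every $\Theta_\lambda$ is
bijective.
\item If $\Fg$ is of indefinite type, then there is $\lambda\in P$ such that
$\Theta_{(2M-1)\lambda}$ fails to be surjective for all large integers $M$.
\end{enumerate}
\end{thm}

\begin{rem}
The following picture is for orientation and is not used below. Let $\Fg$ be
hyperbolic of rank $2$ and $\lambda\notin\pm X$. Then $\ell_\lambda$
identifies $W$ with $\BZ$, and two consecutive maps $\Phi_w$ agree on a line
that meets $[0,\lambda]$. For a sheet, consecutive lines may not cross in the
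interior of $\Omega_\lambda$. For a path, they may not cross in the triangle
between $[0,\lambda]$ and the two cones either, except on $[0,\lambda]$.
\end{rem}

\section{Proof of Proposition \ref{prop:Theta}.}\label{sec:paths}

\subsection{Some technical lemmas.}

Set $\CB_w^+:=\{d\in\CB(\lambda)\mid b_w=\ui\}$ and
$\CB_w^-:=\{d\in\CB(\lambda)\mid c_w=\ui\}$. Each part of the next lemma has a
dual version, which we also use.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The $G(d)$ with $|b_w(d)|\le\gamma$ form a basis of the $U^+$-module
$F_w^\gamma:=\sum_{\gamma'\le\gamma}U^-_{-\gamma'}U^+v_w$.
\item If $\beta\in\Delta^+$ and $\pair{\beta^\vee}{w\lambda}\ge0$, then
$|b_{r_\beta w}|\le|b_w|$.
\item If $d^-\in\CB_w^-$ and $b_w(d)=b_w(d^-)$, then $|b_v(d)|\le|b_v(d^-)|$
for all $v\in W$.
\item Let $m=\pair{\alpha_i^\vee}{w\lambda}\ge0$. Then $\CB_w^-$ contains
$\CB^-_{r_iw}$ and is a union of $i$-strings. For $d\in\CB_w^-$, we have
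$\vp_i(d)=\vp_i(b_w)+m$; if this is zero, then $d\in\CB^-_{r_iw}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from (E1) and (E3). In (2), we have
$F_w^\gamma\subset F_{r_\beta w}^\gamma$ by (E3). In (3), $G(d)$ occurs in
$G(c_w(d)^\vee)G(d^-)$ by (E1), so (1) applies. The inclusion in (4) follows
from \eqref{eq:fam}, as does
\[
\vp_i(b_w)+m=j_i(b_w)+\ve_i^*(c_{r_iw})\ge0 .
\]
The remaining assertions follow from this and the tensor product rule.
\end{proof}

\begin{lem}\label{lem:lead}
Let $v',v''$ be vectors of weights $\nu',\nu''$ in $U$-modules. Decompose
$G([b,\nu'+\nu'',c])(v'\otimes v'')$ according to the weight of the first
factor. Every weight that occurs is $\ge\nu'-|b|$. The component of weight
$\nu'-|b|$ is $G(b)v'\otimes G(c^\vee)v''$, up to a power of $q$.
\end{lem}

\begin{proof}
The coproduct of an element of $U^-_{-\gamma}U^+$ lowers the weight of the
first factor by at most $\gamma$. It does so by exactly $\gamma$ only if all
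negative generators act on the first factor and all positive ones on the
second. Now apply (E1).
\end{proof}

In affine type, the next lemma is \cite[Conjecture~5.11]{K4}; see
\cite[\S5.1]{INS}.

\begin{lem}\label{lem:stab}
The map $W/W_\lambda\to\CB(\lambda)$, $x\mapsto u_x$, is injective.
\end{lem}

\begin{proof}
Suppose that $u_x=u_e$, with $x$ of minimal length in $xW_\lambda$. Then
$x\lambda=\lambda$, and $S_x^*$ fixes $[\ui,2N\lambda,\ui]$ for all $N$. By
minimality, $\lambda$ vanishes on no root of $\Inv(x)$. So for large $N$, the
weights $\nu_\pm:=N\lambda\pm\rho$ have the same signs on $\Inv(x)$. Applying
(E2) along a reduced word for $x$, we obtain
$v^{\nu_+}\otimes v^{\nu_-}=v_x^{\nu_+}\otimes v_x^{\nu_-}$. Hence
$x\rho=\rho$, and $x=e$.
\end{proof}

\subsection{Splittings.}

For $0\le m\le N$, let
$\iota_m:V(N\lambda)\to V(m\lambda)\otimes V((N-m)\lambda)$ be the
homomorphism that sends each $v_w$ to $v_w\otimes v_w$. We say that
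$d\in\CB(N\lambda)$ \emph{splits at $(m,w)$ into $d'\otimes d''$} if
$d'\in\CB(m\lambda)$ and $d''\in\CB((N-m)\lambda)$ satisfy
\[
S_w^*d'=[b_w(d),mw\lambda,\ui],\qquad S_w^*d''=[\ui,(N-m)w\lambda,c_w(d)].
\]
By Lemma~\ref{lem:lead} and (E3), this happens if and only if
$\Phi_w^d(m\lambda)$ occurs as a first weight in $\iota_mG(d)$. It is then the
least such weight, and its component is proportional to
$G(d')\otimes G(d'')$. If $d$ splits in this way, then:
\begin{itemize}
\item[(a)] $d$ is determined by $d'$, $d''$, and $w$;
\item[(b)] $m\lambda\in D_w$, and $d$ splits at $(m,v)$ into the same
$d'\otimes d''$ whenever $m\lambda\in D_v$;
\item[(c)] $|b_v(d')|\le|b_v(d)|$ and $|c_v(d'')|\le|c_v(d)|$ for all
$v\in W$.
\end{itemize}
For (b), apply Lemma~\ref{lem:lead} to $S_v^*d$. For (c), use
$\iota_mF_v^\gamma\subset F_v^\gamma\otimes V((N-m)\lambda)$ and its dual.

\begin{lem}\label{lem:split}
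Suppose that $d$ splits at $(m,w)$ into $d'\otimes d''$. Then $f_id$ and
$f_i(d'\otimes d'')$ are both $\bzero$, or the former splits into the latter
at $(m,w)$ or at $(m,r_iw)$. The same holds for $e_i$.
\end{lem}

\begin{proof}
Set $p':=\vp_i(b_w\otimes t_{mw\lambda})$ and
$p'':=\ve_i(t_{(N-m)w\lambda}\otimes c_w^\vee)$. Then $\vp_i(d')=\max(p',0)$
and $\ve_i(d'')=\max(p'',0)$. By Lemma~\ref{lem:basic}\,(4), we have $p'\ge0$
if $s_i(w)\ge0$, and $p''\ge0$ if $s_i(w)\le0$.

Suppose that $p'\le0$ and $p''<0$. Then $s_i(w)=1$ and $\vp_i(d')=0$, so that
$d'\in\CB^-_{r_iw}$. By \eqref{eq:fam},
$\ve_i^*(b_w)=m\pair{\alpha_i^\vee}{w\lambda}$, which says that
$\Phi^d_{r_iw}(m\lambda)=\Phi^d_w(m\lambda)$. By (b), we can replace $w$ by
$r_iw$, after which $p''\ge0$.

So we may assume that $p'>0$ or $p''\ge0$. Then, both in $S_w^*d$ and in
$S_w^*d'\otimes S_w^*d''$, the operator $f_i$ acts on $b_w$ if $p'>p''$, and
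on $c_w^\vee$ otherwise. The case of $e_i$ is dual.
\end{proof}

Let $\bd=d_1\otimes\dots\otimes d_N\in\CB(\lambda)^{\otimes N}$. We say that
$\bd$ \emph{occurs in} $d\in\CB(N\lambda)$ if
$G(d_1)\otimes\dots\otimes G(d_N)$ has a nonzero coefficient in the image of
$G(d)$ in $V(\lambda)^{\otimes N}$. Lemma~\ref{lem:lead} then gives
\begin{equation}\label{eq:occ}
\Phi^d_w(m\lambda)\le\wt(d_1\otimes\dots\otimes d_m)
\qquad(w\in W,\ 0\le m\le N).
\end{equation}
Call $w$ \emph{tight at $m$} if equality holds; in this case $d$ splits at
$(m,w)$. We say that $d$ \emph{decomposes as} $\bd$ if $\bd$ occurs in $d$ and
there is a tight element at each $m$ with $0<m<N$.

\begin{lem}\label{lem:dec}
Suppose that $d$ decomposes as $\bd$, with $w_m$ tight at $m$.
\begin{enumerate}
\item The element $d$ determines $\bd$. Conversely, $\bd$ and the $w_m$
determine $d$.
\item The elements $f_id$ and $f_i\bd$ are both $\bzero$, or $f_id$ decomposes
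as $f_i\bd$, with $w_m$ or $r_iw_m$ tight at $m$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. For $0<m<N$, let $d$
split at $(m,w_m)$ into $d'\otimes d''$, and write $\bd=\bd'\otimes\bd''$
accordingly. Then $\bd'$ occurs in $d'$, and $\bd''$ in $d''$. By (c) and
\eqref{eq:occ}, the other $w_{m'}$ remain tight for $d'$ or $d''$. Thus $d'$
and $d''$ decompose as $\bd'$ and $\bd''$. Part (1) now follows from (a) and
(b).

By induction, $d'$ and $\bd'$ have the same $\vp_i$, hence the same $\ve_i$;
likewise for $d''$ and $\bd''$. So the two factors of $f_i(d'\otimes d'')$
decompose as those of $f_i(\bd'\otimes\bd'')$, unless both products are
$\bzero$. Lemma~\ref{lem:split}, applied for every $m$, gives (2).
\end{proof}

\subsection{Construction of $\Theta_\lambda$.}

For $\eta\in\TB(\lambda)$ and sufficiently divisible $N$, set
$u_{\eta,N}:=u_{y_1}\otimes\dots\otimes u_{y_N}$, where $y_m$ is the value of
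$\eta$ on $(\frac{m-1}{N},\frac mN)$. We say that $d\in\CB(\lambda)$ has
\emph{type $\eta$} if
\begin{itemize}
\item[(T1)] $\Phi^d_{\eta(t)}(t\lambda)=\ol\eta(t)$ for all but finitely many
$t\in[0,1]$, and
\item[(T2)] $u_{\eta,N}$ occurs in $\sigma_Nd$ for all sufficiently divisible
$N$.
\end{itemize}
Then $\sigma_Nd$ decomposes as $u_{\eta,N}$, with $y_m$ tight at $m$. By
Lemmas~\ref{lem:dec}\,(1) and \ref{lem:stab}, each of $d$ and $\eta$
determines the other. Note that (T2) and \eqref{eq:occ} imply
\begin{equation}\label{eq:below}
\Phi^d_w(t\lambda)\le\ol\eta(t)\qquad(w\in W,\ 0\le t\le1).
\end{equation}

\begin{lem}\label{lem:elem}
Let $y\xrightarrow{\beta}x$ be an edge, and let $t\in[0,1]$ be such that
$n:=t\pair{\beta^\vee}{y\lambda}\in\BZ$. There is
$d\in\CB_x^+\cap\CB_y^-$ such that, whenever $Nt\in\BZ$, the element
$\sigma_Nd$ splits into $u_x\otimes u_y$ at both $(Nt,x)$ and $(Nt,y)$.
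\end{lem}

\begin{proof}
It suffices to obtain this splitting at some $(Nt,w)$: then
$\Phi^d_w(t\lambda)=tx\lambda=\Phi^d_x(t\lambda)=\Phi^d_y(t\lambda)$ by
\eqref{eq:Phi}, and (b) applies. We use induction on $\Ht\beta$. If
$\beta=\alpha_i$, take $d=f_i^nu_y$.

Otherwise choose $i$ with $\pair{\alpha_i^\vee}{\beta}>0$. By
Lemma~\ref{lem:edge}, $r_iy\to r_ix$ is an edge with a label of smaller
height; let $d_1$ be its element. By duality, we may assume that
$s_i(x)=s_i(y)=-1$. Set $d:=f_i^{\max}d_1$. By Lemma~\ref{lem:split},
$\sigma_Nd$ splits into $f_i^{\max}(u_{r_ix}\otimes u_{r_iy})=u_x\otimes u_y$.
Lemma~\ref{lem:basic}\,(4) gives $d\in\CB_y^-$, and its dual gives
$d\in\CB_x^+$.
\end{proof}

\begin{lem}\label{lem:exist}
For every chain, with path $\eta$, there is an element $d$ of type $\eta$ such
that
\begin{equation}\label{eq:tight}
\Phi^d_{x_l}(t\lambda)=\ol\eta(t)\qquad(0\le l\le k,\ t_l\le t\le t_{l+1}).
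\end{equation}
Let $d^-$ and $d^+$ be the elements for the chains $x_0,\dots,x_j$ and
$x_j,\dots,x_k$ of shape $\lambda$, in which the edges keep their times. Then
\begin{equation}\label{eq:glue}
S_{x_j}^*d=[b_{x_j}(d^-),\ x_j\lambda,\ c_{x_j}(d^+)].
\end{equation}
\end{lem}

\begin{proof}
For $k=0$, take $u_{x_0}$; for $k=1$, use Lemma~\ref{lem:elem}. Formula
\eqref{eq:glue} for $j=0$ and $j=k$ follows from \eqref{eq:tight}. So let
$0<j<k$, and suppose by induction that $d^\pm$ exist. Write $x=x_j$, and let
$z=[b,x\lambda,c]$ be the right-hand side of \eqref{eq:glue}. Note that
$d^-\in\CB_x^-$ and $d^+\in\CB_x^+$.

Let $m=Nt_j$. By Lemma~\ref{lem:lead} and \eqref{eq:tight} for $d^-$, the
component of $\iota_mG(\sigma_Nd^-)$ of first weight $N\ol\eta(t_j)$ is
proportional to $G(\sigma_Nb)v_x\otimes v_x$. So, by (T2) for $d^-$, the
tensor $v_{y_1}\otimes\dots\otimes v_{y_m}$ has a nonzero coefficient in the
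image of $G(\sigma_Nb)v_x^{m\lambda}$. Likewise,
$v_{y_{m+1}}\otimes\dots\otimes v_{y_N}$ has a nonzero coefficient in the
image of $G((\sigma_Nc)^\vee)v_x^{(N-m)\lambda}$. By Lemma~\ref{lem:lead}
again, $v_{y_1}\otimes\dots\otimes v_{y_N}$ has a nonzero coefficient in the
image of $G(\sigma_Nz)v_x^{N\lambda}$. In particular, this vector is nonzero.
Hence $z=S_x^*d$ for some $d\in\CB(\lambda)$, and $d$ satisfies (T2).

By Lemma~\ref{lem:basic}\,(3), $|b_{x_l}(d)|\le|b_{x_l}(d^-)|$ and
$|c_{x_l}(d)|\le|c_{x_l}(d^+)|$. By \eqref{eq:Phi}, these give the inequality
$\ge$ in \eqref{eq:tight} for $l\le j$ and for $l\ge j$, respectively. The
opposite inequality is \eqref{eq:below}. Thus $d$ has type $\eta$, and so it
does not depend on $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Theta}]
Let $\Theta_\lambda(\eta)$ be the element $d$ of type $\eta$. This map is
injective and preserves weights, and the stated property follows from
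\eqref{eq:below} and \eqref{eq:tight}.

The tensor product rule gives $f_i^Nu_{\eta,N}=u_{f_i\eta,N}$, where
$u_{\bzero,N}:=\bzero$. By Lemma~\ref{lem:dec}\,(2), $f_id=\bzero$ if and only
if $f_i\eta=\bzero$. Otherwise, $\sigma_Nf_id$ decomposes as $u_{f_i\eta,N}$,
which gives (T2) for $f_id$ and $f_i\eta$. Let $t\in(0,1)$ be rational and not
a break point of $\eta$ or $f_i\eta$. The same lemma gives
$w\in\{\eta(t),r_i\eta(t)\}$ with
$\Phi_w^{f_id}(t\lambda)=\ol{f_i\eta}(t)$. Comparing slopes by
\eqref{eq:below}, we find $w\lambda=(f_i\eta)(t)\lambda$. The cosets $\eta(t)$
and $r_i\eta(t)$ coincide if they act alike on $\lambda$. Hence
$w=(f_i\eta)(t)$, which gives (T1).

So $\Theta_\lambda$ commutes with $f_i$. It therefore preserves $\vp_i$ and
$\ve_i$, and commutes with $e_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}.}\label{sec:sheets}

\subsection{Foldings of the dominant chamber.}

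Let $b\in\CB(\infty)$. Call $\xi\in P$ \emph{large} for $b$ if
$\pair{\alpha_i^\vee}{\xi}\ge\ve_i^*(b)$ for all $i$. For dominant $\xi$, the
highest weight crystal $\CB(\xi)$ consists of the elements
$b^\xi:=[b,\xi,\ui]$ with $\xi$ large for $b$, and $\ve_i(b^\xi)=\ve_i(b)$. By
\eqref{eq:fam}, for a reduced word $w=r_{i_l}\cdots r_{i_1}$,
\[
b_w(b^\xi)=E_{i_l}\cdots E_{i_1}b=:E_wb .
\]
Thus $E_w$ does not depend on the word, and $E_wE_i=E_{\max(w,wr_i)}$. By
Lemma~\ref{lem:basic}\,(2), $|E_wb|$ weakly decreases as $w$ increases in the
Bruhat order.

\begin{lem}\label{lem:psi}
For every $x\in C$, the maximum
\[
\psi_b(x):=\max_{w\in W}\,\bigl(wx-|E_wb|\bigr)
\]
exists, and it is attained by some $w$ with $\ell(w)\le\Ht|b|$. Moreover:
\begin{enumerate}
\item If $w$ attains the maximum at $x\in C^\circ$, then no factor acts
trivially in $E_{i_l}\cdots E_{i_1}b$.
\item If $b^\xi=\Theta_\xi(\eta)$, then $\psi_b(t\xi)=\ol\eta(t)$ for
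$0\le t\le1$. Hence $\psi_b(0)=0$, and the minimum of
$\pair{\alpha_i^\vee}{\psi_b(x)}$ on $C$ is $-\ve_i(b)$.
\item If $\psi_b=\psi_{b'}$ on a ray $\BR_{\ge0}\xi$ with $\xi\in C^\circ$,
then $b=b'$.
\item If $\psi_b=\psi_{b'}$ on the wall
$\{x\in C\mid\pair{\alpha_i^\vee}{x}=0\}$, then $E_ib=E_ib'$.
\end{enumerate}
\end{lem}

\begin{proof}
If a factor acts trivially, then $E_wb=E_{w'}b$ for some $w'<w$, and $w'x>wx$
for $x\in C^\circ$. This proves (1), and shows that $\ell(w)\le\Ht|b|$ there.

Since $\Theta_\xi$ is bijective, Proposition~\ref{prop:Theta} shows that the
maximum exists on $[0,\xi]$, and is given by $\ol\eta$, for every large $\xi$.
These segments contain all rational points of $C^\circ$. For each $w$, the set
on which $w$ attains the maximum is closed. So the finitely many such sets
with $\ell(w)\le\Ht|b|$ cover $C$. This proves the first assertion. Thus
$\psi_b$ is continuous and rational piecewise-linear, and (2) follows.

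In (3), the set of those $\xi\in C^\circ$ with $\psi_b=\psi_{b'}$ on
$\BR_{\ge0}\xi$ is the complement of the cone over
$\{\psi_b\ne\psi_{b'}\}$. It is therefore a Boolean combination of rational
half-spaces, and contains a rational point. So we may assume that $\xi$ is
integral and large for $b$ and $b'$. Then (2) gives $b=b'$.

On the wall in (4), $wx=wr_ix$, so the maximum may be taken over those $w$
with $wr_i<w$. Hence $\psi_b=\psi_{E_ib}$ there. Now apply (2) to a weight on
the wall that is large for $E_ib$ and $E_ib'$.
\end{proof}

\subsection{From $\CB(\lambda)$ to sheets.}

\begin{prop}\label{prop:chamber}
Let $d\in\CB(\lambda)$ and $b=b_e(d)$. The tiles of $\Phi^d$ cover $C$, and
$\Phi^d=\psi_b$ on $C$. A point $x\in C^\circ$ lies in $D_w$ if and only if
$w$ attains the maximum $\psi_b(x)$. In this case, $b_w=E_wb$ and
$\ell_\lambda(w)=\ell(w)$.
\end{prop}

\begin{proof}
We first show that $|E_wb_e|\le|b_w|$, for all $\lambda$ and $d$, by induction
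on $\ell(w)$. Let $w=w'r_i>w'$. By \eqref{eq:fam}, $E_ib_e=E_ib_{r_i}$. Hence
\[
|E_wb_e|=|E_wb_{r_i}|\le|E_{w'}b_{r_i}|\le|b_w|,
\]
where the last step is the induction hypothesis for $S_i^*d$. Thus
$\Phi^d_w\le\psi_b$ on $C$ for every $w$.

Suppose that $w$ attains the maximum at $x\in C^\circ$. By \eqref{eq:fam}, the
inequality $\ve_i^*(b_v)>0$ forces $s_i(v)=1$ and $b_{r_iv}=E_ib_v$. Applying
this along a reduced word, by Lemma~\ref{lem:psi}\,(1), we obtain $b_w=E_wb$
and $\ell_\lambda(w)=\ell(w)$. Hence $\Phi^d_w(x)=\psi_b(x)$. This proves all
the assertions on $C^\circ$. They extend to $C$ because only finitely many
tiles meet $C^\circ$.
\end{proof}

By the two symmetries, the tiles cover $\Omega_\lambda$, and
\begin{equation}\label{eq:cones}
\Phi^d(x)=\psi_{b_w}(wx),\qquad
\Phi^d(\lambda+x)=\wt d+\psi_{c_w}(wx)\qquad(x\in w^{-1}C).
\end{equation}

\begin{prop}\label{prop:issheet}
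The family $\Phi^d$ is an LS sheet, and it determines $d$.
\end{prop}

\begin{proof}
Condition (S1) is Lemma~\ref{lem:basic}\,(2) and its dual. Condition (S2) and
the last assertion follow from \eqref{eq:cones} and
Lemma~\ref{lem:psi}\,(2),\,(3).

Let $v\ne w$ be as in (S3), and let $L=\{\Phi_v^d=\Phi_w^d\}$ be the
hyperplane. The set $\Omega_\lambda$ is a countable union of closed chambers.
By Baire's theorem and the symmetries, we may assume that $D_v\cap D_w\cap C$
contains a nonempty open subset of $L$.

Suppose that this subset meets $C^\circ$. No third map $\Phi_u^d$ agrees with
$\Phi_v^d$ on all of $L$. So there is a rational point $x\in C^\circ$ that
lies in $D_v$ and $D_w$ and in no other tile. Take $M>1$ such that $\xi=Mx$ is
large for $b_e$, and write $b_e^\xi=\Theta_\xi(\eta)$. Since $v\xi\ne w\xi$,
the path $\ol\eta(t)=\Phi^d(t\xi)$ has a corner at $t=1/M$. So a chain for
$\eta$ has an edge at this time. By Propositions~\ref{prop:Theta} and
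\ref{prop:chamber}, the ends of this edge are $v$ and $w$. As
$\ell_\xi=\ell$, we obtain
$|\ell_\lambda(v)-\ell_\lambda(w)|=|\ell(v)-\ell(w)|=1$.

Otherwise, $L$ is the wall of some $\alpha_i$, and $w=vr_i$. Each tile $D_u$
has interior points, since by \eqref{eq:inv} it contains all points deep in
$u^{-1}C$. The convex sets $D_v$ and $D_w$ lie on opposite sides of $L$. So,
after exchanging $v$ and $w$ if necessary, $D_v$ meets $C^\circ$ and $D_w$
meets $r_iC^\circ$. Proposition~\ref{prop:chamber}, for $d$ and $S_i^*d$,
gives $\ell_\lambda(v)=\ell(v)=\ell_{r_i\lambda}(v)$. Hence
$\ell_\lambda(w)-\ell_\lambda(v)=\ell_\lambda(r_i)\in\{0,\pm1\}$.
\end{proof}

\subsection{From sheets to $\CB(\lambda)$.}

\begin{prop}\label{prop:conv}
Let $\Phi\in\BS(\lambda)$. There is $b\in\CB(\infty)$ with $|b|=-\mu_e$ such
that $\Phi=\psi_b$ on $C$. If $\pair{\alpha_i^\vee}{\lambda}\le0$, then
$\ve_i^*(b)=0$.
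\end{prop}

\begin{proof}
Since $\Phi(0)=0$, we have $\mu_w\le0$ for all $w$. Set $h:=\Ht(-\mu_e)$.

\smallskip\noindent\textbf{Step 1.}
Let $x\in D_u\cap C^\circ$. We claim that $\lambda$ is positive on $\Inv(u)$,
so that $\ell_\lambda(u)=\ell(u)$. Suppose that $\gamma\in\Inv(u)$ and
$\pair{\gamma^\vee}{\lambda}\le0$, and set $\beta:=-u\gamma\in\Delta^+$. Then
$\mu_{r_\beta u}\ge\mu_u$ by (S1). Also $r_\beta ux>ux$, since
$\pair{\beta^\vee}{ux}<0$. This contradicts $x\in D_u$.

Furthermore, $x-ux\le\mu_u-\mu_e\le-\mu_e$, so that by \eqref{eq:inv},
\begin{equation}\label{eq:bound}
\sum_{\gamma\in\Inv(u)}\pair{\gamma^\vee}{x}\le h .
\end{equation}
Hence the tiles are locally finite in $C^\circ$. Call $x$ \emph{deep} if
$\pair{\alpha_i^\vee}{x}>h$ for all $i$; a deep point lies only in $D_e$.

\smallskip\noindent\textbf{Step 2.}
Let $W'\subset W$ be a subset whose tiles cover $C^\circ$. Call
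$\xi\in C^\circ$ \emph{generic} if it is not in the linear span of any set
$\{\Phi_u=\Phi_v=\Phi_w\}$ of codimension at least $2$, where $u,v,w\in W'$
are not necessarily distinct. These spans are proper subspaces.

Let $\xi$ be generic and $t>0$, and suppose that $t\xi\in D_v\cap D_w$ for
distinct $v,w\in W'$. Then $t\xi$ lies in no third tile from $W'$, and
$\{\Phi_v=\Phi_w\}$ is a hyperplane. So $w=r_\beta v$ for some
$\beta\in\Delta^+$. Near $t\xi$, this hyperplane lies in $D_v\cup D_w$, and
hence in $D_v\cap D_w$. By (S3) and Step~1, we may assume that
$\ell(w)=\ell(v)+1$. The ray passes from $D_w$ to $D_v$ at $t\xi$, and
\[
\mu_w-\mu_v=t\pair{\beta^\vee}{v\xi}\beta .
\]
As $\beta$ is primitive, $t\pair{\beta^\vee}{v\xi}$ is a positive integer. The
ray ends in $D_e$, and $\mu_u\le0$ for all $u$. So there are at most $h$ such
crossings, and each tile from $W'$ that meets $\BR_{>0}\xi$ has length at most
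$h$.

First take $W'=W$. Generic points are dense, so the finitely many tiles of
length at most $h$ cover $C$. In particular, $\Phi$ is continuous on $C$. Next
take $W'=\{w\mid\ell(w)\le h\}$; now the rational generic points are dense. If
$\xi\in P$ is generic and deep, then the crossings form a chain of shape
$\xi$, whose path satisfies $\ol\eta(t)=\Phi(t\xi)$. By
Lemma~\ref{lem:psi}\,(2), there is $b$ with $|b|=-\mu_e$ such that
$\Phi=\psi_b$ on $[0,\xi]$. On the rest of the ray, both maps are
$x\mapsto x+\mu_e$.

\smallskip\noindent\textbf{Step 3.}
For each of the finitely many $b$ with $|b|=-\mu_e$, let $Z_b$ be the set of
those $\xi\in C^\circ$ for which $\Phi=\psi_b$ on $\BR_{\ge0}\xi$. These sets
are closed in $C^\circ$. They cover $C^\circ$ by Step~2, and are disjoint by
Lemma~\ref{lem:psi}\,(3). As $C^\circ$ is connected, one of them is all of
$C^\circ$. Thus $\Phi=\psi_b$ on $C$.

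Finally, let $\pair{\alpha_i^\vee}{\lambda}\le0$. Take $x$ with
$\pair{\alpha_i^\vee}{x}=1/2$ and $\pair{\alpha_j^\vee}{x}>h$ for $j\ne i$. By
\eqref{eq:bound}, $x$ lies in $D_e$ or $D_{r_i}$, and Step~1 excludes the
latter. Hence $x-|b|=\psi_b(x)\ge r_ix-|E_ib|$, that is, $\ve_i^*(b)\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi\in\BS(\lambda)$. Applying Proposition~\ref{prop:conv} to the shifts
of $\Phi$ and of its dual, we obtain $b_w,c_w\in\CB(\infty)$ with
\[
|b_w|=-\Phi_w(0),\qquad|c_w|=\Phi(\lambda)-\Phi_w(\lambda),
\]
and $\Phi(x)=\psi_{b_w}(wx)$ on $w^{-1}C$. The chambers $w^{-1}C$ and
$(r_iw)^{-1}C$ share a wall, so $E_ib_w=E_ib_{r_iw}$ by
Lemma~\ref{lem:psi}\,(4). Let $s_i(w)\ge0$. Then $\ve_i^*(b_{r_iw})=0$, and so
$b_{r_iw}=E_ib_w$. Dually, $c_w=E_ic_{r_iw}$. Moreover,
\[
\bigl(\ve_i^*(b_w)+\ve_i^*(c_{r_iw})\bigr)\alpha_i
=|b_w|-|b_{r_iw}|+|c_{r_iw}|-|c_w|=w\lambda-r_iw\lambda .
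\]
Thus \eqref{eq:fam} holds, and $\Phi=\Phi^d$ for some $d\in\CB(\lambda)$. With
Proposition~\ref{prop:issheet}, this shows that $d\mapsto\Phi^d$ is bijective.

By \eqref{eq:cones} and Lemma~\ref{lem:psi}\,(2), $\Phi^d(\lambda)=\wt d$, and
the minima of $H_i$ on $w^{-1}C$ and on $\lambda+w^{-1}C$ are
\[
m'_w=-\ve_i(b_w)\qquad\text{and}\qquad
m''_w=\pair{\alpha_i^\vee}{\wt d}-\ve_i(c_w).
\]
The tensor product rule for $S_w^*d=b_w\otimes t_{w\lambda}\otimes c_w^\vee$
gives $\min(m'_w,m''_w)=-\ve_i(d)$ for every $w$. Hence $m_i$ exists and
equals $-\ve_i(d)$. The same rule says that $e_i$ acts on $b_w$ if and only if
$m'_w\le m''_w$, and that $f_i$ acts on $b_w$ if and only if $m'_w<m''_w$.
Since $S_w^*$ commutes with $e_i$ and $f_i$, these are the rules of
Definition~\ref{def:op}.

Finally, $0\in D_w$ means that $b_w=\ui$, and $\lambda\in D_w$ means that
$c_w=\ui$. So the last assertion follows from Lemma~\ref{lem:basic}\,(1).
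\end{proof}

\section{Proof of Theorem \ref{thm:range}.}\label{sec:range}

\subsection{Finite and affine types.}

For $b\in\CB(\infty)$, let $\Gamma(b)$ be the set of $\nu\in P_\BQ$ such that
$[\sigma_Nb,N\nu,\ui]\in\CB(N\nu)$ for one, and hence every, $N$ with
$N\nu\in P$.

\begin{lem}\label{lem:Gamma}
\begin{enumerate}
\item The set $\Gamma(b)$ is closed in $P_\BQ$.
\item Let $d\in\CB(\lambda)$. If $x\in D_e$ is a rational point of an open
chamber $v^{-1}C^\circ$, then $x\in\Gamma(b_e)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $w$ and $i$, and let $z:=[\sigma_Nb,N\nu,\ui]^*$. By iterating the
embedding of \cite{K1}, we can compute $S_wz$ in a tensor product of
elementary crystals whose length depends only on $b$ and $w$. There $\sigma_N$
multiplies coordinates by $N$. The tensor product rule expresses $S_j$,
$\ve_j$, and $\vp_j$ by continuous, positively homogeneous, piecewise-linear
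functions of the coordinates and the weight. Hence
$N^{-1}\min(\ve_i(S_wz),\vp_i(S_wz))$ is a continuous function of $\nu$. The
set $\Gamma(b)$ is the common zero set of these functions.

(2) By Proposition~\ref{prop:chamber} for $S_v^*d$, the element $v^{-1}$
attains the maximum $\psi_{b_v}(vx)$, and $b_e=E_{v^{-1}}b_v$. Take an integer
$M>1$ such that $\xi=Mvx$ is large for $b_v$. The element $b_v^\xi$ has a
type. So, for sufficiently divisible $N$, the element $\sigma_N(b_v^\xi)$
splits at some $(N/M,w)$, and hence at $(N/M,v^{-1})$ by (b). This gives
$[\sigma_Nb_e,Nx,\ui]\in\CB(Nx)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}\,(1)]
We may assume that $\lambda\notin\pm X$. Then $\Fg$ is affine and $\lambda$
has level zero, so that $\lambda+C^\circ$ lies in the interior of $X$. By
(S2), every $d$ lies in some $\CB_w^-$. We show by induction on $\Ht|b_w|$
that each $d\in\CB_w^-$ is the element of a chain that ends in $w$. By a
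shift, we may assume that $w=e$. If $b_e=\ui$, then $d=u_e$.

Otherwise $0\notin D_e$, while $\lambda+C\subset D_e$ by \eqref{eq:cones}.
Take a rational point $y\in\lambda+C^\circ$ in an open chamber of $X$, generic
as in the proof of Proposition~\ref{prop:conv}. The segment $[0,y]$ enters
$D_e$ at a point $x\ne0$, from a tile $D_{r_\beta}$ with $\beta\in\Delta^+$ to
which (S3) applies. We have
\[
\Phi^d_{r_\beta}-\Phi^d_e=\bigl(n-\pair{\beta^\vee}{\cdot\,}\bigr)\beta,
\qquad n=\pair{\beta^\vee}{x}\in\BZ_{>0},\qquad n\beta\le|b_e| .
\]
Since $\lambda\in D_e$, we have $\pair{\beta^\vee}{\lambda}\ge n$. So
$e\to z:=r_\beta$ is an edge, by (S3) and Lemma~\ref{lem:edge}\,(1).

There are only finitely many possible pairs $(\beta,n)$. Let $y$ tend to
$\lambda$ along a sequence on which this pair is constant. Then $x$ tends to
$t\lambda$, where $t:=n/\pair{\beta^\vee}{\lambda}$, and
Lemma~\ref{lem:Gamma} gives $t\lambda\in\Gamma(b_e)$. Thus $\sigma_Nd$ splits
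at $(Nt,e)$ with second factor $u_e$. By (b), it splits in the same way at
$(Nt,z)$.

Let $d^+$ be the element of Lemma~\ref{lem:elem} for the edge $e\to z$ and the
time $t$. Its second factor is also $u_e$, so $c_z(d)=c_z(d^+)$. By
Lemma~\ref{lem:lead}, there is $d^-\in\CB(\lambda)$ with
$S_z^*d^-=[b_z(d),z\lambda,\ui]$, and $\sigma_Nd^-$ splits at $(Nt,z)$. Since
$|b_z|=|b_e|-n\beta$, the induction hypothesis gives a chain for $d^-$ that
ends in $x_k=z$. The point $t\lambda$ lies in the tile $D_z$ of $\Phi^{d^-}$,
which forces $t_k\le t$ by \eqref{eq:tight}. Append the edge $e\to z$ at time
$t$. By \eqref{eq:glue}, the element of the new chain is $d$.
\end{proof}

\subsection{Two lemmas for indefinite types.}

If $\nu\in P$, $\beta\in\Delta^+$, and $\ell_\nu(r_\beta)=1$, then by (E3) we
can write $u_{r_\beta}=[b(\beta,\nu),\nu,\ui]$ in $\CB(\nu)$. The recursion in
the next proof is that of Saito's reflections \cite{Sa}.

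\begin{lem}\label{lem:indep}
For fixed $\beta$, the element $b(\beta,\nu)$ depends only on
$\pair{\beta^\vee}{\nu}$ and on the signs of $\nu$ on $\Inv(r_\beta)$.
\end{lem}

\begin{proof}
This is clear if $\beta$ is simple. Otherwise choose $i$ with
$\pair{\alpha_i^\vee}{\beta}>0$. Then $\Inv(r_\beta)$ contains $\alpha_i$ and
$r_i\Inv(r_{r_i\beta})$. By Lemma~\ref{lem:edge} and induction on $\Ht\beta$,
the element $b_1:=b(r_i\beta,r_i\nu)$ is defined and depends only on the given
data. In $\CB(\nu)$, we have $S_i^*u_{r_ir_\beta}=[b_1,r_i\nu,\ui]$. The
weights $\nu$ and $r_\beta\nu$ have the same nonzero sign on $\alpha_i$. Set
$m:=|\pair{\alpha_i^\vee}{\nu}|$.

If this sign is negative, then $u_{r_\beta}=f_i^{\max}u_{r_ir_\beta}$. Hence
$b(\beta,\nu)=E_if_i^kb_1$, where $k=\vp_i(b_1)+m\ge j_i(b_1)$. By (E4), this
does not depend on $m$.

If it is positive, then $\ve_i^*(b_1)=0$ and
$u_{r_ir_\beta}=[(f_i^*)^mb_1,\nu,\ui]$. Hence
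$b(\beta,\nu)=e_i^{\max}(f_i^*)^mb_1$. Since
$0=\vp_i(u_{r_ir_\beta})\ge\vp_i(b_1)-m$, we have $m\ge j_i(b_1)$. Again, (E4)
shows that the result does not depend on $m$.
\end{proof}

From now on, $\Fg$ is indecomposable of indefinite type. Fix a norm
$\|\cdot\|$ on $P_\BR$.

\begin{lem}\label{lem:pair}
There are $\beta,\beta'\in\Delta^+$ spanning a plane $\Pi$, and
$\kappa\in\BZ_{>0}\beta^\vee+\BZ_{>0}\beta'^\vee$, such that:
\begin{enumerate}
\item $\Delta^+\cap\Pi\subset\BR_{\ge0}\beta+\BR_{\ge0}\beta'$;
\item $\pair{\kappa}{\beta}\le0$ and $\pair{\kappa}{\beta'}\le0$;
\item for some constant $K>0$, we have $1+\|\xi\|\le K\pair{\kappa}{\xi}$ for
all $\xi\in\bigcup_jW\Lambda_j$.
\end{enumerate}
\end{lem}

\begin{proof}
By Caprace and Marquis \cite[\S1]{CM}, an infinite irreducible Coxeter group
of finite rank has two reflections that lie in no common proper parabolic
subgroup. Let $\Pi$ be spanned by their roots. The reflections in the roots of
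$\Pi$ generate a dihedral group $W'$, whose canonical simple roots
$\beta,\beta'$ satisfy (1); see \cite[\S3]{D1}. The group $W'$ is infinite,
because finite subgroups lie in finite parabolic subgroups. So
$\pair{\beta^\vee}{\beta'}$ and $\pair{\beta'^\vee}{\beta}$ are negative, with
product at least $4$. Thus
$\kappa:=-\pair{\beta'^\vee}{\beta}\beta^\vee+2\beta'^\vee$ satisfies (2).

Let $\xi\in W\Lambda_j$, and choose $\xi_0\in W'\xi$ with
$\Ht(\Lambda_j-\xi_0)$ minimal. Then $\xi_0$ is nonnegative on $\beta$ and
$\beta'$. It is not zero on both, because its stabilizer is a proper parabolic
subgroup. Since $\xi_0-\xi\in\BZ_{\ge0}\beta+\BZ_{\ge0}\beta'$, we obtain
$\pair{\kappa}{\xi}\ge\pair{\kappa}{\xi_0}>0$. Hence every element of
$W\kappa$ has positive coefficients on all simple coroots.

Let $\kappa_0\in W\kappa$ have minimal height. Then
$\pair{\kappa_0}{\alpha_i}\le0$ for all $i$. Let $J$ be the set of those $i$
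for which equality holds. By \cite[Theorem~4.3]{Kac}, $J\ne I$. The part of
$\kappa_0$ supported on a component of $J$ is nonnegative on the simple roots
of that component, and positive on one of them. So $W_J$ is finite, by the
same theorem. That theorem also gives $\theta\in\sum_i\BZ_{>0}\alpha_i^\vee$
with $\pair{\theta}{\alpha_i}<0$ for all $i$. Thus
$\pair{\theta}{\xi}\ge1+\Ht(\Lambda_j-\xi)$ for $\xi\in W\Lambda_j$.

For large $K_0$, the element $K_0\kappa_0-\sum_{u\in W_J}u\theta$ has
nonnegative coefficients and is nonpositive on all simple roots. It is
therefore nonnegative on $W\Lambda_j$, and so
$K_0\pair{\kappa_0}{\xi}\ge\pair{\theta}{\xi}$. This proves (3) for
$\kappa_0$, and hence for its conjugate $\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}\,(2).}

\paragraph{Step 1: the weight.}
Take $\beta,\beta',\kappa$ as in Lemma~\ref{lem:pair}. Choose $\lambda'\in P$
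with $\pair{\kappa}{\lambda'}=0$ and $p:=\pair{\beta^\vee}{\lambda'}>0$. Then
$p':=-\pair{\beta'^\vee}{\lambda'}>0$, and after rescaling,
$\kappa=\beta^\vee/p+\beta'^\vee/p'$. Consider the finite set
\[
R:=\{\gamma\in Q\mid-p\beta\le\gamma\le p'\beta'\}.
\]
Choose $\lambda''\in P$ orthogonal to $\Pi$, but to no element of
$(R\cup\Inv(r_\beta)\cup\Inv(r_{\beta'}))\setminus\Pi$. Set
$\lambda:=\lambda'+L\lambda''$, with $L$ a large integer.

By Lemma~\ref{lem:pair}\,(1), no $\gamma\in\Inv(r_\beta)\setminus\{\beta\}$
lies in $\Pi$. So $\lambda''$, and hence $\lambda$, has opposite nonzero signs
on $\gamma$ and $-r_\beta\gamma$. The same applies to $\beta'$. By
Lemma~\ref{lem:edge}\,(1),
$\ell_\lambda(r_\beta)=\ell_{-\lambda}(r_{\beta'})=1$. Also, as $L$ is large,
\begin{equation}\label{eq:plane}
\gamma\in R\ \text{ and }\ 2(\lambda,\gamma)+(\gamma,\gamma)=0
\quad\Longrightarrow\quad\gamma\in\Pi .
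\end{equation}
For $M\ge1$, set
\[
\hat\lambda:=(2M-1)\lambda,\quad b:=b(\beta,M\lambda),\quad
c:=b(\beta',-M\lambda),\quad d:=[b,\hat\lambda,c].
\]

\paragraph{Step 2: $d\in\CB(\hat\lambda)$ for large $M$.}
Suppose that $d\notin\CB(\hat\lambda)$. Take $w$ of minimal length such that
$S_w^*d$ is not $i$-admissible for some $i$. Then $\lambda$ vanishes on no
root of $\Inv(w)$, since the corresponding factor of $S_w^*$ would act
trivially. Choose $j\ne i$, and set
\begin{gather*}
\xi:=\frac{w^{-1}\Lambda_j}{\pair{\kappa}{w^{-1}\Lambda_j}},\qquad
s:=\frac{\pair{\beta^\vee}{\xi}}{p},\\
\nu':=(M-s)\lambda+\xi,\qquad\nu'':=(M-1+s)\lambda-\xi .
\end{gather*}
Since $\pair{\kappa}{\xi}=1$, we have
\[
\nu'+\nu''=\hat\lambda,\qquad\pair{\beta^\vee}{\nu'}=Mp,\qquad
\pair{\beta'^\vee}{\nu''}=-Mp' .
\]
For $\gamma\in\Inv(w)$, formula \eqref{eq:inv} gives
$0\le-\pair{\gamma^\vee}{w^{-1}\Lambda_j}\le\Ht(\Lambda_j-w^{-1}\Lambda_j)$.
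So, by Lemma~\ref{lem:pair}\,(3), there is a constant $K_1$, independent of
$w$, $j$, and $M$, that bounds $|s|$ and all $|\pair{\gamma^\vee}{\xi}|$ with
\[
\gamma\in\Inv(w)\cup\Inv(r_\beta)\cup\Inv(r_{\beta'}).
\]
On these roots, $|\pair{\gamma^\vee}{\lambda}|\ge1$. Hence, if $M>2K_1+1$, the
weights $\nu'$ and $\nu''$ have the same signs as $\lambda$ on them. The same
is true on $w^{-1}\alpha_i$, because $\xi$ vanishes there.

Take $N$ with $N\nu',N\nu''\in P$. By Lemma~\ref{lem:indep},
$\sigma_Nb=b(\beta,N\nu')$ and $\sigma_Nc=b(\beta',-N\nu'')$. So
$G(\sigma_Nb)v^{N\nu'}$ and $G((\sigma_Nc)^\vee)v^{N\nu''}$ are nonzero. By
Lemma~\ref{lem:lead}, and by (E2) along a reduced word for $w$,
\[
0\ne G(\sigma_Nd)(v^{N\nu'}\otimes v^{N\nu''})
=G(S_w^*\sigma_Nd)(v_w^{N\nu'}\otimes v_w^{N\nu''}).
\]
The vector $v_w^{N\nu'}\otimes v_w^{N\nu''}$ is $i$-extremal. By (E2) and
(E5), $S_w^*d$ is $i$-admissible, a contradiction.

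\paragraph{Step 3: $d$ does not come from a path.}
The element $[b,\hat\lambda,\ui]$ is that of Lemma~\ref{lem:elem} for the edge
$e\to r_\beta$ and the time $M/(2M-1)$, as its splitting at $e$ shows. So it
lies in $\CB^+_{r_\beta}$. By Lemma~\ref{lem:basic}\,(3),
$d\in\CB^+_{r_\beta}$; dually, $d\in\CB^-_{r_{\beta'}}$.

Suppose that $d=\Theta_{\hat\lambda}(\eta)$. By \eqref{eq:below},
\[
\ol\eta(t)\ge tr_\beta\hat\lambda,\qquad
\ol\eta(1)-\ol\eta(t)\le(1-t)r_{\beta'}\hat\lambda .
\]
The slopes of $\ol\eta$ increase with $t$. So every value $x$ of $\eta$
satisfies $r_\beta\lambda\le x\lambda\le r_{\beta'}\lambda$, that is,
$x\lambda-\lambda\in R$. By \eqref{eq:plane},
$x\lambda=\lambda-ap\beta+a'p'\beta'$ for some $a,a'\in\BQ$. Set
\[
A:=p^2(\beta,\beta),\qquad A':=p'^2(\beta',\beta'),\qquad
B:=-2pp'(\beta,\beta').
\]
Lemma~\ref{lem:pair}\,(2) says that $B\ge2A'$ and $B\ge2A$. The equality
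$(x\lambda,x\lambda)=(\lambda,\lambda)$ reads
\[
(Aa+A'a')(a+a'-1)+(B-A-A')aa'=0 .
\]
Assume that $a+a'>1$. If $a'<0$, then $a>1$ and $x\lambda<r_\beta\lambda$,
which is impossible; $a<0$ is excluded in the same way. But if $a,a'\ge0$, the
left-hand side above is positive. Hence $a+a'\le1$ for every value of $\eta$.

Averaging over $[0,1]$, we obtain the same inequality for the coefficients of
\[
\frac{\wt d}{2M-1}
=\lambda-\frac{M}{2M-1}\,p\beta+\frac{M}{2M-1}\,p'\beta' .
\]
This is false, since $2M>2M-1$. Thus $d$ is not in the image of
$\Theta_{\hat\lambda}$, and the proof of Theorem~\ref{thm:range} is complete.
\qed

\begin{rem}
Step~3 also gives an obstruction that does not refer to
$\Theta_{\hat\lambda}$. The subspace $U^+v_{r_\beta}\cap U^-v_{r_{\beta'}}$ of
$V(\hat\lambda)$ has a weight outside the convex hull of the elements of
$W\hat\lambda$ that lie between $r_\beta\hat\lambda$ and
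$r_{\beta'}\hat\lambda$. So paths with these directions cannot give even its
character.
\end{rem}

\end{document}
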